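\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\tC{\widetilde{\mathcal{C}}}

\title{Connected components of the strata\\ of real-normalized differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in a stratum of meromorphic differentials with at least two zeroes and no simple poles, every connected component contains exactly one connected component of the locus of differentials with real periods, and that the latter carries its whole fundamental group. This follows from a more general result, which also allows simple poles: on the universal cover, the imaginary part of the period map is surjective and has connected fibers. As an application, we count the connected components of all strata of real-normalized differentials with a single order~$2$ pole. In genus~$g$ there are $(2g)!/(g+1)$ of them if the differential has one zero, and at most three otherwise.
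\end{abstract}

\section{Introduction}

Among the ways to normalize a meromorphic differential there is one that requires no choice of cycles. It goes back to Krichever's work in spectral theory and in the Whitham theory, see~\cite{GrKr}.

\begin{definition}
A meromorphic differential $\phi$ on a compact Riemann surface~$C$, with set of poles~$P$, is called \emph{real-normalized} if $\int_\gamma\phi\in\R$ for every closed curve $\gamma\subset C\setminus P$.
\end{definition}

Such a differential is determined by its principal parts. The spaces of real-normalized differentials are therefore models for the moduli spaces of pointed curves, and Grushevsky and Krichever~\cite{GrKr} used them to reprove Diaz' bound on complete subvarieties of~$\mathcal M_g$. Krichever, Lando and Skripchenko~\cite{KLS} proposed to study their topology through the stratification by the behavior of the zeroes. For a single pole of order~$2$, they described the generic differentials in every genus and the whole stratification in genus one. In this paper we determine the connected components of the strata defined by the orders of the zeroes.

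Let $\mu=(d_1,\dots,d_n)$ and $\nu=(k_1,\dots,k_m)$ be nonempty collections of positive integers with $\sum d_i-\sum k_j=2g-2$. Denote by $\cH(\mu,\nu)$ the moduli space of meromorphic differentials on genus~$g$ surfaces having zeroes of orders~$d_i$ and poles of orders~$k_j$. Let $\cR(\mu,\nu)\subset\cH(\mu,\nu)$ consist of the real-normalized ones. It is contained in the open subset $\cH^\circ(\mu,\nu)$ on which the integral around each simple pole has nonzero real part. If there are no simple poles, then $\cH^\circ(\mu,\nu)=\cH(\mu,\nu)$.

Let $\cC$ be a connected component of $\cH^\circ(\mu,\nu)$, and let $\tC$ be its universal cover in the sense of orbifolds. Over $\tC$ the spaces $H^1(C\setminus P;\R)$ are identified with a single vector space~$V$. This gives the \emph{imaginary period map}
$$
\tC\to V,\qquad \phi\mapsto[\Im\,\phi].
$$
Its fiber over~$0$ is the preimage of $\cR(\mu,\nu)$.

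\begin{theorem}\label{th:main}
If $n\ge2$, then every fiber of the imaginary period map is nonempty and connected. In particular, $\cC\cap\cR(\mu,\nu)$ is nonempty and connected, and the homomorphism of orbifold fundamental groups
$$
\pi_1\bigl(\cC\cap\cR(\mu,\nu)\bigr)\to\pi_1(\cC)
$$
is surjective.
\end{theorem}

There is no restriction on the genus or on the point of~$V$, and hyperelliptic components are included. The assumption $n\ge2$ cannot be dropped, as the next result shows. Write $\cR_g(\mu)$ for $\cR(\mu,(2))$, where $\mu$ is a partition of~$2g$. The zeroes are not labeled.

\begin{theorem}\label{th:double}
For $g\ge1$, the number of connected components of $\cR_g(\mu)$ is
$$
\begin{array}{cl}
\dfrac{(2g)!}{g+1}&\text{if }\mu=(2g);\\[3mm]
3&\text{if }\mu=(g,g)\text{ with }g\ge4\text{ even};\\[1mm]
2&\text{if }\mu=(g,g)\text{ with }g=2\text{ or with }g\ge3\text{ odd};\\[1mm]
2&\text{if all parts of }\mu\text{ are even and }\mu\ne(2g),(g,g);\\[1mm]
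1&\text{in all other cases}.
\end{array}
$$
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} fixes only the imaginary parts of the periods. It does not assert that the fibers of the full period map are connected. We also leave open whether the inclusion $\cR(\mu,\nu)\subset\cH^\circ(\mu,\nu)$ is $(n-1)$-connected for all~$n$; the theorem says that it is $1$-connected for $n\ge2$.
\end{remark}

Section~\ref{sec:hist} reviews what is known about connectedness of strata and of fibers of period maps. In Sec.~\ref{sec:comb} we describe a stratum in terms of the vertical trajectories of its differentials. Theorem~\ref{th:main} is proved in Sec.~\ref{sec:proof}, and Theorem~\ref{th:double} in Sec.~\ref{sec:case}.

\section{Connectedness of strata and of period fibers: historical notes}\label{sec:hist}

Kontsevich and Zorich~\cite{KZ} showed that the components of the strata of holomorphic differentials are distinguished by hyperellipticity and by the parity of the spin structure. Boissy~\cite{Bo} classified the components of $\cH(\mu,\nu)$. We shall use the following part of his result.

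\begin{theorem}[\cite{Bo}]\label{th:Bo}
For $g\ge2$, a stratum $\cH(\mu,\nu)$ has at most three connected components. For $\nu=(2)$ and $n\ge2$ the components are as follows.
\begin{itemize}
\item If $g\le2$, the stratum is connected, except that it has two components for $\mu=(2,2)$.
\item If $g\ge3$, there is one hyperelliptic component for $\mu=(g,g)$ and none for other~$\mu$. There are two nonhyperelliptic components if all $d_i$ are even, and one otherwise.
\end{itemize}
\end{theorem}

These classifications deform the periods freely in the complex domain, which is not possible inside $\cR(\mu,\nu)$. This locus has real codimension $2g+m-1$, and Theorem~\ref{th:double} shows that it can have many more components than the stratum containing it.

Connectedness of the fibers of a period map is known as a transfer principle, because it turns questions about a foliation into questions about a linear group action. Calsamiglia, Deroin and Francaviglia~\cite{CDF} proved it for holomorphic differentials with a homology marking and no condition on the zeroes. Calsamiglia and Deroin~\cite{CD} treated differentials with two simple poles. Winsor~\cite{Wi} studied nonprincipal holomorphic strata, and Faraco, Tahar and Zhang~\cite{FTZ} described the isoperiodic leaves in genus one for $\mu=(1,1)$, $\nu=(2)$. For real-normalized differentials, the study of the absolute period foliation begun in~\cite{KLS} was continued by Nenasheva~\cite{Ne}.

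Our proof uses two known tools. The first is the filtration of a stratum by the number of separatrices that do not reach a pole. It is due to Bridgeland and Smith~\cite[Sec.~5]{BS}, who showed for quadratic differentials with simple zeroes that the deeper walls of this filtration ``have ends''; see~\cite{BMQS} for multiple zeroes. Proposition~\ref{pr:ends} below is a version of their statement, and we prove it in the form we need. The second tool is the surgery that breaks up a zero~\cite{KZ,EMZ}. The new step is Proposition~\ref{pr:loop}: when there is a second zero, the walls given by closed saddle connections can be bypassed as well.

\section{A combinatorial model for the strata}\label{sec:comb}

Denote by $Z$ the set of zeroes of~$\phi$. The space $\tC$ is a manifold, and the class of $\phi$ in $H^1(C\setminus P,Z;\C)$ provides local coordinates on it~\cite{Bo}. Words such as hyperplane and convex refer to these coordinates. Any family of differentials in~$\cC$ with a contractible parameter space lifts to~$\tC$, and we use such lifts without comment.

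A \emph{vertical trajectory} of $\phi$ is a maximal curve in $C\setminus(Z\cup P)$ along which $\Re\,\phi=0$. It is oriented so that $\Im\,\phi>0$. A \emph{separatrix} is a vertical trajectory that starts or ends at a zero. A zero of order~$d$ has $d+1$ outgoing and $d+1$ incoming separatrices. A \emph{saddle connection} is a segment that is straight in the flat metric $|\phi|$, joins two zeroes, possibly equal, and contains no zero in its interior. Its period is nonzero. We say that a half-trajectory \emph{escapes} if it tends to a pole.

We recall the standard description of the trajectories of a differential $\phi\in\cH^\circ(\mu,\nu)$, see \cite{St} and \cite[Secs.~3 and~5]{BS}.
\begin{itemize}
\item An escaping half-trajectory continues to escape under small changes of~$\phi$ and, if it starts at a regular point, of that point.
\item The trajectories that escape in both directions fill finitely many open vertical strips and half-planes, which we call \emph{bands}.
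\item Each boundary line of a band, called a \emph{side}, consists of an escaping incoming separatrix, followed by distinct vertical saddle connections $s_1,\dots,s_r$, $r\ge0$, and by an escaping outgoing separatrix.
\item The complement $Y$ of the closure of the bands is an open, relatively compact subset of $C\setminus P$, bounded by saddle connections lying on sides.
\end{itemize}
We call $Y$ the \emph{trapped part} of~$\phi$. A \emph{diagonal} of a strip is a saddle connection in it that joins its left side to its right side.

Let $q(\phi)$ be the number of outgoing separatrices that do not escape. Each escaping separatrix lies on two sides, and each side contains one escaping separatrix of either kind. Hence $q(\phi)$ is also the number of incoming separatrices that do not escape. Set
$$
F_q=\{\phi\in\tC: q(\phi)=q\},\qquad B_q=F_0\cup\dots\cup F_q.
$$
The sets $B_q$ are open, and $B_q=\tC$ for large~$q$.

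\begin{proposition}\label{pr:graph}
\begin{enumerate}
\item[(a)] If the vertical saddle connections form no cycle, or if $q(\phi)\le1$, then $Y$ is empty.
\item[(b)] If $Y$ is empty, then there are exactly $q(\phi)$ vertical saddle connections, and all of them lie on sides. Together with one diagonal in each strip they form a connected graph with vertex set~$Z$, whose edges are a basis of $H_1(C\setminus P,Z;\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y$ is nonempty, its oriented boundary is a nonzero cycle made of vertical saddle connections. The period of this cycle vanishes by Stokes' theorem, so it involves at least two of them. This proves~(a).

If $Y$ is empty, every separatrix lies on a side, so it either escapes or is a saddle connection. Cut $C$ along the graph in~(b). What remains consists of half-strips and half-planes glued cyclically along the escaping separatrices. It is thus a union of discs, each containing one pole. Therefore $C\setminus P$ deformation retracts onto the graph.
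\end{proof}

Next we describe $F_q$ near any of its points~$\phi_0$. For a side $\sigma$ of $\phi_0$ with saddle connections $s_1,\dots,s_r$, set $\varepsilon_\sigma=1$ if its band lies to the left of~$\sigma$, and $\varepsilon_\sigma=-1$ otherwise. Define the linear functions
$$
x^\sigma_j(\phi)=\varepsilon_\sigma\,\Re\int_{s_1+\dots+s_j}\phi,\qquad j=0,\dots,r,
$$
so that $x^\sigma_0=0$. All of them vanish at~$\phi_0$.

\begin{proposition}\label{pr:cone}
In a neighborhood of $\phi_0$, the set $F_q$ is the convex cone with vertex $\phi_0$ given by
\begin{equation}\label{eq:cone}
x^\sigma_j\ge0\quad(0<j<r),\qquad x^\sigma_r=0\qquad\text{for all sides }\sigma.
\end{equation}
\end{proposition}

\begin{proof}
For $\phi$ close to $\phi_0$, the escaping separatrices and the saddle connections $s_j$ persist. Each side becomes a broken line made of two vertical rays and a chain of almost vertical segments. Take a compact piece of the side that extends far along both rays. A collar of this piece inside the band, of small fixed width, also persists. It contains no zeroes in its interior, and the trajectories leaving it through its top or bottom escape. The number $x^\sigma_j$ is the horizontal position of the $j$th vertex of the chain, measured away from the band.

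Suppose that \eqref{eq:cone} fails for~$\sigma$. This means that $\min_jx^\sigma_j<\max(x^\sigma_0,x^\sigma_r)$. If $\min_jx^\sigma_j<x^\sigma_r$, take the last vertex at which the minimum is attained. The upward separatrix from this vertex runs inside the collar, and so it escapes. It is the deformation of a separatrix that did not escape for~$\phi_0$. If $\min_jx^\sigma_j<x^\sigma_0$, the first vertex attaining the minimum gives a new escaping incoming separatrix in the same way. In both cases $q(\phi)<q$.

Suppose now that \eqref{eq:cone} holds. Let $K$ be the deformation of the compact set formed by the zeroes, the vertical saddle connections and the trapped part of~$\phi_0$. The two ends of each chain are joined in its closed collar by a vertical segment. Add to $K$ the regions between these segments and the chains. We obtain a compact set $K'\subset C\setminus P$ whose boundary consists of zeroes and vertical segments, so no vertical trajectory leaves it. The only separatrices outside $K'$ are the rays of the deformed sides. Hence $q(\phi)=q$.
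\end{proof}

If $q\ge1$, some side has $r\ge1$. The function $x^\sigma_r$ is then nonzero, because $s_1+\dots+s_r$ has nonzero period. The cone \eqref{eq:cone} therefore lies in a hyperplane. We call $\phi_0$ a \emph{wall point} if the cone is the whole hyperplane. The other points of $F_q$ lie locally in a finite union of subspaces of codimension at least~$2$.

If $\phi_0$ has no trapped part, the largest linear subspace in the cone is given by $\Re\int_s\phi=0$ for all vertical saddle connections $s$ of~$\phi_0$. By Proposition~\ref{pr:graph}(b) it has codimension~$q$. Consequently,
\begin{equation}\label{eq:nowall}
\text{for $q\ge2$, a point of $F_q$ without trapped part is not a wall point.}
\end{equation}
For $q=1$, on the other hand, there is no trapped part and there is a single vertical saddle connection~$s$. Locally $F_1$ is the hyperplane $\Re\int_s\phi=0$.

\begin{proposition}\label{pr:cells}
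The periods $w_j$ of the diagonals identify each connected component of $F_0$ with the convex set $\{\Re\,w_j>0\text{ for all }j\}$. Together with the period $w$ of~$s$, they identify each connected component of $F_1$ with the convex set $\{\Re\,w_j>0\text{ for all }j,\ w\in i\R_{>0}\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:graph} these periods are local coordinates. Given a point of $F_0$ or $F_1$, we may reglue its bands in the same pattern with any values of the periods in the indicated set. This produces a copy of the convex set that is open in $F_0$, respectively~$F_1$. Two such copies either coincide or are disjoint, so they are the connected components.
\end{proof}

We refer to these components as \emph{cells}. A cell of $F_1$ is a \emph{loop cell} if $s$ starts and ends at the same zero, and an \emph{edge cell} otherwise. Denote by $\cU\subset B_1$ the union of $F_0$ and all edge cells. It is an open subset of~$\tC$.

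\section{Fibers of the imaginary period map}\label{sec:proof}

A vertical loop has a nonzero imaginary period, so a path of real-normalized differentials cannot cross a loop cell. Our task is to show that such crossings are never needed, that is, that $\cU$ is connected. We first dispose of the sets $F_q$ with $q\ge2$.

\begin{proposition}\label{pr:ends}
The set $B_1$ is connected.
\end{proposition}

\begin{proof}
Let $q\ge2$ and suppose that $B_q$ is connected. We show that $B_{q-1}$ is connected as well. Any two points of $B_{q-1}$ can be joined in $B_q$ by a path that meets $F_q$ transversally at finitely many wall points. It suffices to prove that the two sides of $F_q$ at a wall point can be joined in~$B_{q-1}$. This property is constant along any path of wall points. It holds at all wall points close to a point of $F_q$ that is not a wall point, because a proper closed cone in a hyperplane does not separate a ball centered at its vertex. So it is enough to find, starting from any wall point~$\phi_1$, a path of wall points that converges to a point of $F_q$ which is not a wall point.

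The conditions \eqref{eq:cone} involve only the real parts of the periods. After changing the imaginary parts slightly, we may therefore assume that no nonzero class in $H_1(C\setminus P,Z;\Z)$ has a real $\phi_1$-period. Then $i\phi_1$ belongs to $\cH^\circ(\mu,\nu)$ and has no vertical saddle connections. By Proposition~\ref{pr:graph}, $\phi_1$ is glued from \emph{horizontal} strips and half-planes, with one zero on each side.

Let $Y$ be the trapped part of $\phi_1$ for the vertical direction. It is relatively compact, invariant under the vertical flow, and bounded by finitely many saddle connections. Hence it misses the horizontal half-planes, and it meets each horizontal strip in finitely many rectangles of full height.

For $0<\lambda\le1$, define $\phi_\lambda$ by multiplying the horizontal lengths in $Y$ by~$\lambda$. The boundary of $Y$ is vertical, so the contracted surface glues back to the rest of~$C$. The differentials $\phi_\lambda$ have the same vertical trajectories and the same sides as~$\phi_1$. Thus they lie in $F_q$, they have the same conditions~\eqref{eq:cone}, and all of them are wall points.

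They also have the same pattern of horizontal strips and half-planes, with the same heights. Only the real parts of the periods of the diagonals of the horizontal strips change, and these are affine functions of~$\lambda$. By Proposition~\ref{pr:cells}, applied to $i\phi_1$, these real parts may take arbitrary values. Therefore $\phi_\lambda$ converges, as $\lambda\to0$, to a differential $\phi_*$ in the same stratum. It is obtained by deleting the rectangles from the horizontal strips. Nothing changes near the poles, so $\phi_*\in\tC$.

The vertical bands and the escaping separatrices of $\phi_1$ are not affected by this deletion. Hence $q(\phi_*)\le q$, and equality holds because $B_{q-1}$ is open. The bands are dense in the new surface, so $\phi_*$ has no trapped part. By~\eqref{eq:nowall}, it is not a wall point.
\end{proof}

\begin{proposition}\label{pr:loop}
If $n\ge2$, then the set $\cU$ is connected.
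\end{proposition}

\begin{proof}
By Proposition~\ref{pr:ends}, it suffices to join the two sides of each loop cell inside~$\cU$. The cell is connected, so we may do this at any one of its points. The idea is to bring a second zero close to the base point of the loop and to turn the pair until the two ends of the loop belong to different zeroes.

\medskip
{\bf Step 1. Merging two zeroes.} Let $e$ be the vertical loop and $z_1$ its zero, of order~$a$. The graph of Proposition~\ref{pr:graph}(b) is connected and $n\ge2$. So some diagonal $f$ joins $z_1$ to a different zero~$z_2$, of order~$b$. Staying in the cell, make $f$ horizontal and let its length $\rho$ tend to~$0$, with the other periods in Proposition~\ref{pr:cells} fixed.

One side of the strip of $f$ contains only the zero $z_1$, and the other only~$z_2$. In particular, the strip is not glued to itself, and all saddle connections other than $f$ have lengths bounded from below. In the limit the strip is deleted and its two sides are glued together. We obtain a differential $\psi_0$ in which $z_1$ and $z_2$ are replaced by one zero $z$ of order $a+b$. It has no trapped part, and all its separatrices escape except for the loop~$e$.

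Take a small metric disc $D$ centered at~$z$. The horizontal rays from $z$ cut it into $2a+2b+2$ half-discs, each containing one vertical ray from~$z$. Number the half-discs and their vertical rays cyclically, so that $e$ leaves $z$ along ray~$0$. It returns along a ray with some odd number~$\ell$. If these two rays were adjacent, $e$ would bound a cylinder of closed vertical trajectories, and the trapped part would be nonempty. Therefore
\begin{equation}\label{eq:angle}
3\le\ell\le2a+2b-1.
\end{equation}

\medskip
{\bf Step 2. Breaking up the zero in all directions.} Let $N$ be a small ball around $\psi_0$ in the period coordinates of its stratum, and let $\rho$ be small. For $\psi\in N$ and $\theta\in\R$, the surgery of \cite[Sec.~4.2]{KZ} and \cite[Sec.~8]{EMZ} produces a differential $S(\psi,\theta)\in\cH^\circ(\mu,\nu)$ with the following properties.
\begin{itemize}
\item It depends continuously on $(\psi,\theta)$, and its flat structure outside $D$ is that of~$\psi$.
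\item In $D$ it has two zeroes $z_1,z_2$ of orders $a,b$, joined by a saddle connection of length~$\rho$. The primitive on $D$ that agrees near $\partial D$ with $\int_z\psi$ takes the values $\mp\frac12\rho e^{i\theta}$ at these zeroes.
\item For $\theta\in\pi\Z$, the new disc is reglued from the same half-discs. Two of them, with numbers $j$ and $j+2b+1$, have both zeroes on their diameters. Those with numbers $j+1,\dots,j+2b$ have only~$z_2$, and the remaining $2a$ have only~$z_1$. Changing $\theta$ by $\pi$ shifts $j$ by one.
\end{itemize}
The surgery can be inverted whenever the saddle connection joining $z_1$ and $z_2$ is much shorter than all others. Hence, for small~$\rho$, the point of the loop cell reached in Step~1 has the form $S(\psi,\theta)$ with $\psi\in N$. We fix such a~$\rho$ and lift $S$ to a map $N\times\R\to\tC$ passing through that point.

Put $t(\psi)=\Re\int_e\psi$. The surgery preserves absolute periods, so the loop cell is locally given by $t=0$, and its two sides by $t>0$ and $t<0$.

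\medskip
{\bf Step 3. If $t(\psi)\ne0$, then $S(\psi,\theta)\in\cU$ for all~$\theta$.} Let $A$ be the annulus formed by $D$ and a thin rectangle around~$e$. We claim that, for small $N$ and~$\rho$, all vertical saddle connections of $S(\psi,\theta)$ lie in~$A$.

The separatrices of the zeroes other than $z_1,z_2$ escape. So does every trajectory that leaves $D$ close to an outgoing ray other than ray~$0$. Let $x$ be the real part of the primitive on~$D$. An outgoing separatrix of $z_1$ or $z_2$ has $|x|\le\rho/2$. Unless it ends at a zero inside~$D$, it leaves $D$ close to an outgoing ray. If it does not escape at this point, that ray is ray~$0$. It then follows $e$ and enters $D$ close to ray~$\ell$, with $x$ changed by $|t|$ in absolute value.

If now $|x|\le\rho/2$, the same argument applies again. If $|x|>\rho/2$, then $x$ lies beyond both critical values, and the trajectory crosses $D$ as it does for~$\psi$. It leaves close to ray $\ell\pm1$, which is not ray~$0$ by~\eqref{eq:angle}, and so it escapes. This proves the claim.

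Suppose that some vertical saddle connections form a simple closed curve in~$A$. If the curve is not contractible in~$A$, the real part of its period is $\pm t\ne0$, which is absurd. If it bounds a disc in~$A$, the real part of a primitive is a nonconstant harmonic function on that disc and is constant on its boundary, which is also impossible. Hence there is no cycle. Since $A$ contains only two zeroes, there is at most one vertical saddle connection, and it joins $z_1$ and~$z_2$. Proposition~\ref{pr:graph} now gives $S(\psi,\theta)\in\cU$.

\medskip
{\bf Step 4. For some $\theta_1$, we have $S(\psi_0,\theta_1)\in\cU$.} Put $u=\max(1,\,2b+2-\ell)$. By~\eqref{eq:angle},
$$
1\le u\le2b,\qquad 2b+2\le u+\ell\le2a+2b+1.
$$
Choose $\theta_1\in\pi\Z$ so that $j=-u$. Then half-disc~$0$ has only the zero~$z_2$, and half-disc~$\ell$ has only the zero~$z_1$. The separatrices that start or end in any other half-disc escape. Thus at most one outgoing separatrix fails to escape, and it starts at~$z_2$. Likewise, at most one incoming separatrix fails to escape, and it ends at~$z_1$. So $q\le1$ and there is no vertical loop, which means that $S(\psi_0,\theta_1)\in\cU$.

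\medskip
The subsets $\{t>0\}$ and $\{t<0\}$ of $N\times\R$ are connected, and by Step~3 they are mapped to~$\cU$. Since $\cU$ is open, Step~4 shows that a neighborhood of $(\psi_0,\theta_1)$ is mapped to $\cU$ too. This neighborhood meets both subsets. Hence the two sides of the loop cell are joined in~$\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\xi\in V$, and let $X\subset\tC$ be the fiber over~$\xi$. In period coordinates $X$ is an affine subspace along which the real parts of the periods vary freely. For generic real parts, no nonzero integral class has a purely imaginary period, so there are no vertical saddle connections. Hence $X\cap F_0$ is dense in~$X$.

By Proposition~\ref{pr:cells}, the intersection of $X$ with any cell of $\cU$ is convex. It is also nonempty. Indeed, extend $\xi$ to a class $\hat\xi\in H^1(C\setminus P,Z;\R)$. In a cell of $F_0$ the imaginary parts of the periods are arbitrary, so they can be taken equal to~$\hat\xi$. In an edge cell the only requirement is $\hat\xi(s)>0$. The ends of $s$ are distinct, so we can achieve this by adding to $\hat\xi$ the coboundary of a function on~$Z$, which does not change~$\xi$.

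Suppose that two cells of $F_0$ are adjacent along an edge cell. Take a point of $X$ in that edge cell and vary the real part of the period of~$s$. This gives a path in $X$ joining the two cells. By Proposition~\ref{pr:loop}, any two cells of $F_0$ are linked by a chain of such adjacencies. Therefore $X\cap F_0$ lies in one connected component of~$X$. It is nonempty and dense, so $X$ is nonempty and connected.

For $\xi=0$, the set $X$ is the full preimage of $\cC\cap\cR(\mu,\nu)$ in the universal cover. Its connectedness is equivalent to the last two assertions of the theorem.
\end{proof}

\begin{remark}
For $n\ge2$, it follows that a component of $\cR(\mu,\nu)$ has the same monodromy group, in the mapping class group, as the component of $\cH^\circ(\mu,\nu)$ containing it. The correspondence between components also holds in every covering, for example with labeled zeroes, with a level structure, or over the Teichm\"uller space. If $g\ge2$ and there are no simple poles, then $\cR(\mu,\nu)$ has at most three components by Theorem~\ref{th:Bo}.
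\end{remark}

\section{Differentials with a single order~$2$ pole: a case study}\label{sec:case}

\begin{proof}[Proof of Theorem~\ref{th:double}]
For $n\ge2$, the statement follows from Theorems~\ref{th:main} and~\ref{th:Bo}. It remains to consider $\mu=(2g)$.

In this case every saddle connection of $\phi\in\cR_g(\mu)$ is closed, so its period is real and it is not vertical. By Proposition~\ref{pr:graph}, $q(\phi)=0$ and there are $2g$ strips, whose diagonals have positive real periods. The pole has no residue, so a neighborhood of it is isometric to the exterior of a compact set in~$\C$. Hence there are two half-planes, a left one and a right one, and the strips lie between them in some order at the bottom and in some order at the top.

Number the strips $1,\dots,2g$ from left to right at the bottom, and give both half-planes the number~$0$. The bottom order defines the cycle $c=(0\,1\,\dots\,2g)$, and the top order defines another cycle $c'$ of length $2g+1$. The right side of band~$i$ is glued to the left side of band $c'(i)$ along its upper ray, and to the left side of band $c(i)$ along its lower ray. A turn through the angle $2\pi$ around a zero therefore leads from the right side of band~$i$ to the right side of band $c^{-1}c'(i)$. So there is a single zero if and only if $c^{-1}c'$ is a cycle of length $2g+1$.

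The cycle $c'$ is locally constant on $\cR_g(2g)$. Conversely, any $c'$ with this property, together with any $2g$ positive widths of the strips, defines a unique differential in $\cR_g(2g)$. Hence the connected components are copies of $\R_{>0}^{2g}$, and they correspond to the factorizations of $c$ into two cycles of length $2g+1$.

For odd~$M$, a cycle of length $M$ in the symmetric group $S_M$ has exactly $2(M-1)!/(M+1)$ factorizations into two cycles of length~$M$~\cite{Boc}. For $M=2g+1$ this number is $(2g)!/(g+1)$.
\end{proof}

The numbers of components of $\cR_g(2g)$ begin with
$$
1,\ 8,\ 180,\ 8064,\ \dots
$$
In genus~$2$, for example, the strata $\cR_2(1,1,1,1)$, $\cR_2(2,1,1)$ and $\cR_2(3,1)$ are connected, $\cR_2(2,2)$ has two components, and $\cR_2(4)$ has eight.

\begin{thebibliography}{99}

\bibitem{BMQS} A.~Barbieri, M.~M\"oller, Y.~Qiu, J.~So, \emph{Quadratic differentials as stability conditions: collapsing subsurfaces}, J. Reine Angew. Math. 810 (2024).

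\bibitem{Boc} G.~Boccara, \emph{Nombre de repr\'esentations d'une permutation comme produit de deux cycles de longueurs donn\'ees}, Discrete Math. 29 (1980), 105--134.

\bibitem{Bo} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286.

\bibitem{BS} T.~Bridgeland, I.~Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES 121 (2015), 155--278.

\bibitem{CD} G.~Calsamiglia, B.~Deroin, \emph{Isoperiodic meromorphic forms: two simple poles}, Groups Geom. Dyn. 20 (2026), 107--168.

\bibitem{CDF} G.~Calsamiglia, B.~Deroin, S.~Francaviglia, \emph{A transfer principle: from periods to isoperiodic foliations}, Geom. Funct. Anal. 33 (2023), 57--169.

\bibitem{EMZ} A.~Eskin, H.~Masur, A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. IH\'ES 97 (2003), 61--179.

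\bibitem{FTZ} G.~Faraco, G.~Tahar, Y.~Zhang, \emph{Isoperiodic foliation of the stratum $\Omega\mathcal M_1(1,1,-2)$}, preprint, 2023.

\bibitem{GrKr} S.~Grushevsky, I.~Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surv. Differ. Geom. 14 (2009), 111--129.

\bibitem{KZ} M.~Kontsevich, A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{KLS} I.~Krichever, S.~Lando, A.~Skripchenko, \emph{Real-normalized differentials with a single order~$2$ pole}, arXiv:2010.09358.

\bibitem{Ne} M.~Nenasheva, \emph{Principal stratum in the moduli space of real-normalized differentials with a single pole}, preprint.

\bibitem{St} K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{Wi} K.~Winsor, \emph{Dynamics of the absolute period foliation of a stratum of holomorphic $1$-forms}, preprint, 2021.

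\end{thebibliography}

\end{document}
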